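# Maximum-Area Convex Polygons in a Simple Polygon in Near-Cubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the potato-peeling problem: given a simple polygon with $n$ vertices, find a convex polygon of maximum area inside it. Chang and Yap solved it in $O(n^7)$ time in 1986, and later work has turned to approximations and to restricted shapes. We present a deterministic exact algorithm that runs in $O(n^3\operatorname{polylog}(nU))$ time when the vertices have integer coordinates bounded by $U$. No general position is assumed.

## 1 Introduction

Finding a largest figure from a given family inside a polygon is a classical optimization problem in computational geometry. For axis-aligned rectangles in a simple polygon with $n$ vertices, Daniels et al. gave an $O(n\log^2 n)$-time algorithm [10], which Boland and Urrutia improved to $O(n\log n)$ [2]. For rectangles of arbitrary orientation, Cabello et al. obtained $O(n^3)$ time in a convex polygon [3], and Choi et al. obtained $O(n^3\log n)$ time in an arbitrary polygon [8]. Melissaratos and Souvaine found a largest triangle in $O(n^4)$ time [15].

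The version with no restriction other than convexity was posed by Goodman [13], who called it the *potato-peeling problem*. Here the figure can have $\Theta(n)$ degrees of freedom, and its corners need not lie on the boundary of the container. Chang and Yap gave an $O(n^7)$-time algorithm [5]. We are not aware of any published improvement.

Faster algorithms are known for relaxations and variants. Hall-Holt et al. gave a constant-factor approximation in $O(n\log n)$ time [14], and Cabello et al. gave a randomized near-linear-time approximation scheme [4]. Exact algorithms exist when the solution must follow a mesh [1], consist of lattice points [9], or have its corners in a given point set [7].

### 1.1 Our results

We reduce the exponent from seven to three for polygons with integer coordinates. We use the real RAM with square roots. The running time depends polylogarithmically on the coordinate bound, whereas the bound of Chang and Yap does not depend on it.

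As in [5], a largest convex polygon has *rigid* sides, whose lines come from a set of size $O(n^2)$, joined by chains of sides that touch a vertex at their midpoints. Two or three rigid sides determine a solution. Our algorithm rests on three facts.

1. The optimal chains leaving a rigid line are traced by a single path that repeatedly copies reversed parts of itself. A compressed form of this path gives the chain between two rigid lines in polylogarithmic time.
2. For all but one type of solution, there are only near-cubically many candidates for the determining sides.
3. In the remaining type, the relevant chains can be cut in two so that only near-quadratically many combinatorially distinct halves occur. We match the halves using upper envelopes.

**Theorem 1.** *Let $P$ be a simple polygon with $n$ vertices in $\{0,\dots,U\}^2$. A maximum-area convex polygon contained in $P$ can be computed deterministically in $O(n^3\operatorname{polylog}(nU))$ time.*

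## 2 Preliminary

The notation $\tilde O$ hides factors polylogarithmic in $nU$. The words *vertex* and *edge* refer to the closed polygon $P$; other polygons have *corners* and *sides*. A convex set is *empty* if no vertex lies in its interior. Since $P$ is simple, a closed curve in $P$ encloses only points of $P$.

Convex curves are traversed clockwise. The *turn* from one direction to another is the clockwise angle between them. The *value* of a path is $\frac12\int(y\,dx-x\,dy)$, so the value of a closed convex curve is its area. Reflecting the plane and reversing all directions gives a *mirror* version of each definition and statement.

Consider a line through a vertex $o$ whose direction $d$ is the difference of two vertices. Its *frame* has coordinates $y(p)=\langle d,p-o\rangle$ and $x(p)=\pm\det(d,p-o)$, with $x>0$ to the right of the line. The line thus points vertically upwards, and vertices have integer coordinates of absolute value at most $2U^2$. We call $x(p)$ the *depth* of $p$.

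We use four standard tools.

- After $O(n^{2+\varepsilon})$ preprocessing, the vertices in a triangle or segment can be counted in $\tilde O(1)$ time [6].
- A balanced tree of convex hulls on an $x$-monotone point sequence answers *hull queries* in polylogarithmic time. These ask for the first or last point of a range on a given side of a line, or for a tangent to the range.
- Persistent balanced trees split, concatenate and reverse strings of length $N$ in $O(\log N)$ time, as in the AVL grammars of Rytter [16] with reversal flags added.
- The upper envelope of $N$ constant-degree rational functions, each defined on an interval, takes $O(N\operatorname{polylog}N)$ time to compute [17].

### 2.1 Stable intervals

An interval $[p,q]$ is *stable* for a closed set $C$ if $\int_p^q\varphi\le0$ for every continuous concave $\varphi$ that is nonpositive on $C\cap[p,q]$. We use the same term for segments in the plane. This certificate is closely related to the price functions of Dworczak and Martini [11].

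**Lemma 2.**

(a) *If $[p,q]$ is stable, the inequality holds whenever $\varphi\le 0$ on $C\cap(p,q)$.*

(b) *An interval with its midpoint in $C$ is stable. So is the union of two adjacent stable intervals.*

(c) *Let $[p,q]$ be stable and let $v=\max(C\cap[p,q])$. Then $q\le 2v-p$, and $[p,q']$ is stable for $q\le q'\le 2v-p$.*

*Proof.* For (a), use $\min\{\varphi,N(x-p),N(q-x)\}$ and let $N\to\infty$. Part (b) follows from Jensen's inequality and additivity. The first claim of (c) follows from $\varphi=x-v$. The second is clear if $\varphi\le0$ on $[q,q']$. Otherwise a supporting line of $\varphi$ at $v$ has positive slope. It is then nonpositive at the midpoint of $[p,q']$, so its integral is nonpositive. ∎

Let $f$ and $g$ be continuous concave functions on $[0,\xi]$. We say $f$ *dominates* $g$ if $[0,\xi]$ splits into finitely many intervals on which $f$ is linear and which are stable for $\{g\le f\}$.

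**Lemma 3.** *If $f$ dominates $g$, then $\int g\le\int f$. If each dominates the other and $f(\xi)=g(\xi)$, then $f=g$.*

*Proof.* On each interval of $f$, the function $\varphi=g-f$ is concave and has nonpositive integral. This proves the first claim.

Under the second hypothesis all these integrals vanish. Suppose $[p,q]$ is the rightmost interval with $\varphi\not\equiv0$. Then $\varphi(q)=0$, and $\varphi$ is positive exactly on some $(z,q)$ with $z>p$. A supporting line of $\varphi$ at $z$ has positive integral and is nonpositive on $[p,z]$. This contradicts Lemma 2(a). ∎

### 2.2 Structure of a largest convex polygon

By compactness, $P$ contains a convex set of maximum area. Among such sets, fix one, $K$, of maximum perimeter. For each edge, take a half-plane that contains $K$ and whose interior misses the edge. The intersection of these half-planes lies in $P$ and hence equals $K$. So $K$ is a polygon.

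If a corner of $K$ lies in the relative interior of an edge that neither adjacent side overlaps, we insert there a side of length zero along that edge. A side is *balanced* if it has positive length, overlaps no edge, and contains exactly one vertex, its *pivot*. All other sides are *rigid*.

A *rail* is a directed segment of one of two kinds.

- An *edge rail* is an edge, directed clockwise around $P$. We define its length to be zero.
- A *vertex rail* $\rho$ joins two vertices with no vertex between them, and has its Euclidean length $|\rho|$. One end is designated as its *owner* $a_\rho$, and the other is $b_\rho$. Its *core* is the segment from $a_\rho$ to $a_\rho+\frac32(b_\rho-a_\rho)$, which must lie in $P$. The rail is *backward* if it starts at its owner and *forward* if it ends there.

The *chord* of a rail is the maximal segment in $P$ containing it. All $O(n^2)$ rails and their chords can be found in $O(n^3)$ time.

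The midpoint condition and the turning bound in the next lemma go back to Chang and Yap [5].

**Lemma 4.**

(a) *Every side of $K$ of positive length is stable for $\partial P$.*

(b) *The pivot of a balanced side is its midpoint.*

(c) *Every rigid side lies on the chord of an equally directed rail. This is either an edge rail that the side meets, or a vertex rail whose core the side contains.*

(d) *There are rigid sides, and the turn between consecutive ones is less than $\pi$.*

(e) *In the frame of any rail, nonvertical sides of $K$ have slopes of absolute value less than $\Lambda=9U^6$.*

*Proof.* (a) Place the side on $[0,1]\times\{0\}$ with $K$ below it, and suppose $\varphi$ violates stability. We may take $\varphi$ piecewise linear and negative at $0$, at $1$, and at all points of $\partial P$ on the side. Extend it linearly, and replace the constraint $y\le0$ of $K$ by $y\le\varepsilon\varphi(x)$. For small $\varepsilon$ the new set lies in $P$. Its area is larger by $\varepsilon\int\varphi+O(\varepsilon^2)$, a contradiction.

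(b, c) Consider a side of positive length that overlaps no edge. Its relative interior meets $\partial P$ only in vertices. By Lemma 2(a) with linear $\varphi$, it contains a vertex, and a sole vertex is its midpoint.

Suppose it contains exactly two vertices, at distance $L$, and extends beyond them by $\alpha$ and $\beta$. If $\alpha+\beta<L$, take a tent function that vanishes at both vertices and has its apex between them, at distances greater than $\alpha$ and $\beta$ from them respectively. Its integral is positive. Hence $\max\{\alpha,\beta\}\ge L/2$, which gives a core. If the side contains three consecutive vertices, the shorter of the two gaps gives a core.

(d) Suppose not. We can then choose the vertical direction so that the upper boundary $f$ of $K$ consists of balanced sides. If the turn is exactly $\pi$, we take the two rigid sides to be vertical. Let $g$ be the lower boundary, and let $\varphi$ be linear on each upper side, with values alternately $1$ and $-1$ at the corners. It vanishes at the pivots and has integral zero.

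Over the same $x$-range as $K$, let $K_\tau=\{g\le y\le f+\tau\varphi\}$. For small $|\tau|$, this set is convex and lies in $P$. Indeed, the upper sides rotate slightly about their pivots, and the corners between them are interior to $P$. An end corner is not a vertex, and an edge through it is vertical or supports $K$ from below.

If $f=g$ at an end, one sign of $\tau$ gives $\int(f+\tau\varphi-g)^+>\int(f-g)$. Otherwise all $K_\tau$ have the same area, and their perimeter is strictly convex in $\tau$. Both cases contradict the choice of $K$.

(e) Between consecutive rigid sides, successive corners are reflections of each other through integer points. Each corner therefore lies on two lines through integer points that are parallel to those sides. By (d) these lines are not parallel, so the corner has denominator at most $2U^2$. A nonvertical side thus has width at least $1/(4U^4)$ and height at most $2U^2$. ∎

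### 2.3 Classification of largest convex polygons

Fix one rail as in Lemma 4(c) for each rigid side, and call these the *rails of $K$*. Let $\ell$ be a shortest one. If no rail of $K$ is antiparallel to $\ell$, let $s$ be the last one whose turn from $\ell$ is less than $\pi$, and let $t$ be the next. By Lemma 4(d), the turns from $\ell$ to $s$, from $s$ to $t$, and from $t$ to $\ell$ all lie in $(0,\pi)$.

- **Type A.** A rail of $K$ is antiparallel to $\ell$.
- **Type B.** The rail $s$ is forward or an edge rail, or $t$ is backward or an edge rail.
- **Type C.** The rail $s$ is backward, $t$ is forward, and $|a_sa_t|\ge\min\{|s|,|t|\}$.
- **Type D.** The rail $s$ is backward, $t$ is forward, and $|a_sa_t|<\min\{|s|,|t|\}$.

For each type we give a procedure that produces only convex polygons in $P$, and produces a largest one if $K$ has that type.

## 3 Computing the chain between two rails

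### 3.1 Corridors

Fix a rail $\ell$ and a vertex $u$ of depth $X\ge0$ in its frame. Contracting each maximal vertical segment of $P$ to a point gives a tree. If $x$ increases along the tree path from the chord of $\ell$ to $u$, we call this path the *corridor* of $(\ell,u)$. Every $x$-monotone path in $P$ from that chord to $u$ runs in the corridor. A vertical decomposition finds it in $\tilde O(n)$ time.

Let $c_0(x)$ be the top of the corridor at $x$. The *ceiling* is
$$c(x)=\inf_{z\in[0,X]}\bigl(c_0(z)+\Lambda|x-z|\bigr),$$
and the *floor* is defined symmetrically. The ceiling is continuous and has $O(n)$ linear pieces. Between consecutive integers it is the minimum of three linear functions, so its convex breakpoints have integer abscissae.

A *stable chain* is a concave piecewise linear function $f\le c$ on some $[0,\xi]$ whose sides are stable for $\{f=c\}$. By Lemma 3, it has the largest integral among concave functions below $c$ on that interval.

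Suppose $\ell$ and $\ell'$ are rails of $K$ with turn in $(0,\pi)$. Let $u$ be a vertex on the chord of $\ell'$, at or after the start of the side of $K$ on that chord. Then:

> $(*)$ The part of $\partial K$ between the two sides is a stable chain. Continued along $\ell'$ to $u$, it stays between the floor and the ceiling.

The second statement follows from Lemma 4(e). For the first, consider a point of $\partial P$ in the relative interior of an upper side. Exterior points of $P$ occur arbitrarily close to it and above the side, so it lies on the ceiling. Now apply Lemma 4(a).

### 3.2 Sweeping all stable chains

We move the right end of a stable chain, called the *pen*, continuously. Time is the $L_1$-length travelled by the pen. We regard the $y$-axis below the chain as an initial side of slope $+\infty$. Deleting the last side of a state will always give an earlier state, its *parent*.

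The pen first climbs the $y$-axis to the ceiling and starts a side along the ceiling. It then moves in phases of two kinds until it is about to pass $x=X$.

- **Extension.** The pen moves along the last side. If it is about to cross the ceiling, it starts a new side along the ceiling and extends that side. We call the start of a side a *birth*. If the rightmost contact $v$ of the last side with the ceiling becomes its midpoint, a rotation starts.
- **Rotation.** The parent moves backwards in time. The state is the parent followed by the segment from the parent's pen $p$ to $2v-p$. The phase ends when the right half of this segment *touches* the ceiling at a point other than $v$, or when the segment becomes collinear with the previous side and *merges* with it. An extension follows.

A *stage* is the period between consecutive births. The initial climb is also a stage.

**Lemma 5.** *Every state is a stable chain. The pen never moves left, and its direction has slope at least that of the last side. Within a stage, the slope of the last side never decreases.*

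*Proof.* Extensions and merges preserve stability by Lemma 2. During a rotation, the pen has the velocity it had at the parent's time, since reflection and time reversal each change the sign. By induction, its slope is at least that of the previous side, and hence larger than that of the last side.

So the last side turns counterclockwise about $v$. Its left half sinks and grows only through old pen positions, so it stays below $c$. The side is stable because $v$ is its midpoint. When the parent passes a birth, the previous side vanishes and is replaced by one of larger slope. Thus concavity cannot fail before a merge. ∎

**Lemma 6.** *The sweep can be computed in $\tilde O(n)$ time. Afterwards, the endpoints and value of any state can be found in $\tilde O(1)$ time, and its sides can be listed backwards in $\tilde O(1)$ time each.*

*Proof.* We first count phases. After a birth the pen follows a piece of $c$ to its end. So there are $O(n)$ births, at most three in each interval $[k,k+1)$. Pivots of rotations are convex breakpoints of $c$ and never move left. Each rotation is the first of its stage, has a new pivot, or follows a merge. A merge moves the parent to an earlier stage.

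Say that a stage $S$ *visits* a stage $S'$ if the parent lies in $S'$ during a rotation of $S$. Let $x_S$ be the abscissa where $S$ starts. Pivots in $S$ have abscissa at least $x_S$. So if $S$ visits both $S'$ and a stage before $S'$, its pen reaches $2x_S-x_{S'}$. The next stage then starts at least twice as far from $x_{S'}$ as $S$ did. This happens $O(\log U)$ times for each $S'$. Hence there are $O(n\log U)$ visits and phases.

We record the phases and their parent times. We store the path of the pen as a persistent string of displacement vectors, keeping the initial ray separately. Each tree node holds the displacement, length and value of its subpath. An extension appends one vector, and a rotation appends a reversed substring. Adjacent vertical vectors are fused.

Since pivots have integer abscissae, every breakpoint of the path has abscissa $\pm x+k$, where $x$ is the abscissa of a phase endpoint and $k$ is an integer. The string therefore has length $\tilde O(nU^2)$, and each operation takes $\tilde O(1)$ time.

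The ends of extensions are found by walking along $c$. For a rotation, we go through the visited stages in order. Within a visited stage, the height at $x(v)$ of the line of its last side is monotone in time. Binary search therefore finds the merge, if there is one. Before a merge, the right half of the rotating side only rises and lengthens. Binary search with hull queries therefore finds the first touch. Once the current vector and the spanned breakpoints of $c$ are fixed, the exact time comes from one piece of $c$ or one tangent from $v$. The cost is $\tilde O(1)$ per phase and visit.

In both kinds of phase, the integral of the state changes by $y\,dx$ at the pen. So it can be read from the string.

To obtain the left end $f(0)$, mark the initial ray and all its copies. When fusing vertical vectors, note that every vertical vector is such a copy. The left end moves at unit speed during these copies, and is fixed otherwise. We also need its direction of motion, which we store as a sign that is flipped by each reversal. We fuse vertical vectors only when their signs agree. The sign is determined by the parity of the number of sides. During a vertical motion the corner abscissae are fixed, so adjacent vertical vectors have opposite signs only if a merge separates them. At a fixed abscissa there are $O(n)$ merges, because a state has $O(n)$ sides and a birth moves the pen right. The string thus still has length polynomial in $nU$, and $f(0)$ is a signed prefix sum.

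Finally, the recorded phases give the parent of any state, and hence its sides. ∎

### 3.3 Querying the sweep

**Lemma 7.** *Let $\lambda$ be a nonvertical line. Suppose a stable chain $f^*$ on $[0,\xi]$ ends on $\lambda$, all its slopes exceed that of $\lambda$, and $\lambda\le c$ on $[\xi,X]$. Then $f^*$ is a state of the sweep and can be found from $\lambda$ in $\tilde O(1)$ time.*

*Proof.* Let $x_0$ be the abscissa of the last breakpoint or endpoint of $c$ strictly below $\lambda$. Consider the sweep from the moment the pen reaches $x_0$, or from the beginning if there is no such point. Let $f$ be the first state in this period with its pen on $\lambda$.

The other corners of $f$ to the right of $x_0$ are earlier pen positions. They lie strictly below $\lambda$, as does $f(x_0)$. So the last side of $f$ has larger slope than $\lambda$. By Lemma 5, the pen stays on or above $\lambda$ for the rest of the stage. We can therefore find $f$ by a hull query on the ends of stages, followed by a binary search within one stage.

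For the analysis, continue $c$ beyond $X$ so that it stays on or above $\lambda$ and eventually equals it. By Lemma 2(c), the continued sweep reaches $\lambda$, so $f$ exists. Extend $f$ and $f^*$ along $\lambda$ to a common endpoint. Both extensions are concave and lie below $c$ and $\lambda$, so each dominates the other. Lemma 3 gives $f=f^*$. In particular, $f$ occurs before the pen passes $X$. ∎

A *link* from $\ell$ to $\ell'$ is a convex chain in $P$ from the chord of $\ell$ to the chord of $\ell'$, whose directions lie strictly between those of the two rails. It may be a single point.

To compute a link, we run the query for the line of $\ell'$. We keep the result if it ends on the chord of $\ell'$ and the segment joining its ends is on or above the floor. A kept result is a link. By $(*)$, for two rails of $K$ we obtain exactly the corresponding part of $\partial K$.

## 4 Counting rails

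### 4.1 Rails with a common owner

Let $\rho$ be a vertex rail with $a=a_\rho$ and $b=b_\rho$, and let $u$ be a point at distance $h$ from its line. Consider the open circular sector with apex $a$ and radius $1.2|\rho|$ that is bounded by the ray $ab$, lies on the side of $u$, and has opening angle
$$\frac{h}{20\max\{|\rho|,|au|\}}.$$
We say $\rho$ is *clear towards* $u$ if this sector contains no vertex.

This holds whenever the triangle spanned by the core and $u$ is empty. To see this, scale so that $|\rho|=1$, and move $u$ towards $a$ until $|au|\le1$. The sector then stays within $0.06h$ of the line. In that range the triangle extends at least $1.35$ along the rail, and its angle at $a$ is at least $h$.

**Lemma 8.** *Fix a vertex $a$, a constant $C$, and a direction $\delta$ spanned by two vertices. Let $\Sigma(u)$ be the closed strip between the lines of direction $\delta$ through $a$ and $u$. Each of the following conditions holds for $\tilde O(1)$ rails $\rho$ with owner $a$.*

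(a) *For a fixed vertex $u$, the rail is clear towards $u$ and $|\rho|\le C|au|$.*

(b) *For some point $u$, the rail is clear towards $u$, $|au|\le|\rho|/2$, and $b_\rho\in\Sigma(u)$.*

(c) *For a fixed vertex $u$, the rail is clear towards $u$ and $b_\rho\in\Sigma(u)$.*

*Proof.* Let $\gamma\in[0,\pi/2]$ be the angle between $\rho$ and a reference line through $a$. This line is $au$ in (a) and has direction $\delta$ in (b). Only $O(1)$ rails have $\gamma=0$, and the others have $\gamma\ge1/(2U^2)$.

The sector has opening at least $\kappa\gamma$ for a constant $\kappa>0$. In (a), this follows from $h=|au|\sin\gamma$. In (b), write $u-a=\alpha(b_\rho-a)+\beta\delta$ with $|\delta|=1$. Then $\alpha\ge1$, so $|\beta|\ge|\rho|/2$, and $h=|\beta|\sin\gamma$.

Group the rails by their quadrant with respect to the reference line, by the side of their sector, by length within a factor $1.1$, and by $\gamma$ within a factor $1+\kappa/2$. There are $O(\log^2U)$ groups. If two rails in a group lie on different rays, the vertex of one lies in the sector of the other. So each group has $O(1)$ rails.

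Part (c) follows from (a) and (b). ∎

### 4.2 Vertices that follow a rail

Let $s$ be a backward rail from $a$ to $b$, and measure depth in its frame. A vertex $v$ *follows* $s$ if it has depth zero, or if it has positive depth and there is a vertex $z$ such that:

- $z$ is at least as deep as $v$ and lies strictly right of the directed line $av$;
- $b$ lies weakly right of the directed line $vz$;
- the triangles $abv$ and $avz$ are empty, and no vertex lies strictly between $a$ and $v$;
- $s$ is clear towards $v$.

In the mirror version, $v$ *precedes* a forward rail.

The next proof uses the projective transformation of Edelsbrunner and Guibas [12]. Its $O(n\log n)$ bound is akin to Chi's grouping of empty convex chains by their possible extensions [7].

**Lemma 9.** *There are $\tilde O(n^2)$ pairs $(s,v)$ such that $v$ follows $s$.*

*Proof.* Depth zero accounts for $O(n^2)$ pairs. For the others, fix $a$. Slit the plane along a ray from $a$, and recursively split the resulting sector by rays that halve the number of distinct directions to vertices. All rays avoid the other vertices. Each vertex $p$ lies in $O(\log n)$ sectors.

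For each boundary ray of such a sector, consider the wedge strictly between it and the ray $ap$, provided its angle is less than $\pi$. Take the vertex $w$ in this wedge that minimizes $\angle apw$, choosing the farthest from $p$ in a tie. Record the line $pw$ at both $p$ and $w$. This gives $O(n\log n)$ records.

We claim that if $v$ follows $s$ with witness $z$, then a line recorded at $v$ has direction weakly between those of $bv$ and $vz$. Send $a$ projectively to vertical $-\infty$, so that $b,v,z$ appear from left to right. No vertex lies vertically below the path $bvz$ at an abscissa strictly between its ends.

Let $b'$ be a rightmost vertex to the left of $v$ that is on or below the line $vz$, preferring $b$ in a tie. Then
$$\operatorname{slope}(vz)\le\operatorname{slope}(b'v)\le\operatorname{slope}(bv).$$
All vertices with abscissa strictly between $b'$ and $z$ are on or above the line $vz$, and those left of $v$ are strictly above it. Take the first ray of the recursion lying between $b'$ and $z$.

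- If $v$ is right of the ray, the tangent from $z$ is $vz$, and it is recorded at $v$.
- Suppose $v$ is left of the ray, and a vertex between $v$ and the ray is on or below the line $b'v$. Then the tangent from $v$ has slope between those of $vz$ and $b'v$.
- Otherwise the tangent from $b'$ is $b'v$, and it is recorded at $v$.

This proves the claim. The turn from $s$ to the recorded direction lies in $(0,\pi]$. So $b$ lies in the strip of that direction between $a$ and $v$. By Lemma 8(c), each record accounts for $\tilde O(1)$ rails. Summing over $a$ gives the bound. ∎

We also need to count certain lines that come after $s$. Let $r$ be a vertex rail whose turn from $s$ is in $(0,\pi)$ and whose core has nonnegative depth, with maximum $X$. We call $r$ a *guide* of $s$ if there is a vertex $u$ of depth greater than $X$ such that:

- $|au|\le|s|$, and the core of $s$ and $u$ span an empty triangle;
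- $b$ and $u$ lie weakly right of $r$;
- no vertex of depth less than $X$ is interior to the convex hull of $a,b,u$ and the core of $r$.

**Lemma 10.** *There are $\tilde O(n^2)$ pairs $(s,r)$ such that $r$ is a guide of $s$.*

*Proof.* We first show that $w=a_r$ follows $s$. Assume it has positive depth. The rail $s$ is clear towards $w$, because the sector for $w$ is contained in the sector for $u$. Among $u$ and the vertices interior to the triangle $awu$, let $z$ minimize $\angle awz$. Then $z$ has depth at least $X$ and $awz$ is empty. The direction $wz$ is weakly clockwise of $r$, so $b$ is weakly right of $wz$. The conditions on the triangle $abw$ and the segment $aw$ follow from the third property of a guide.

By Lemma 9, it remains to show that there are $\tilde O(1)$ guides for fixed $s$ and $w$. Each is clear towards $a$ and $b$. Let $\delta$ be the direction of $s$.

If $r$ is forward, then $b_r$ has depth between those of $a$ and $w$, and Lemma 8(c) applies. If $|r|\le6\max\{|wa|,|wb|\}$, Lemma 8(a) applies.

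Otherwise $r$ is backward and $|wu|\le2|wa|+|wb|<|r|/2$. Let $u'$ be the point of $wu$ with the same depth as $b_r$. The core of $r$ and $u'$ span an empty triangle, so Lemma 8(b) applies with $u'$. ∎

### 4.3 Admissible pairs

An ordered pair $(\rho,\rho')$ of rails with turn in $(0,\pi)$ is *admissible* if it passes the applicable test below. Pairs not mentioned need no test.

- If both are vertex rails, each core lies weakly right of the other rail, and the convex hull of the cores is empty.
- If $\rho$ is an edge rail and $\rho'$ is forward, the corridor of $(\rho,a_{\rho'})$ exists. The core of $\rho'$ has nonnegative depth, lies on or below its ceiling, and touches it at $b_{\rho'}$.
- If $\rho$ is backward and $\rho'$ is an edge rail, the mirror test holds.

Any two rails of $K$ with turn in $(0,\pi)$ form an admissible pair.

A *seed* is a pair $(\rho,u)$ of a rail and a vertex such that either $\rho$ is an edge rail, or $|\rho|\le2|a_\rho u|$ and the core and $u$ span an empty triangle. There are $\tilde O(n^2)$ seeds by Lemma 8(a).

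**Lemma 11.** *The following statements and their mirror versions hold.*

(a) *Given a rail $\rho$ and a vertex $a$, there are $\tilde O(1)$ rails with owner $a$ that are no longer than $\rho$ and form an admissible pair with it, in either order.*

(b) *Given $\rho$ and $a$, there are $\tilde O(1)$ forward rails $\rho'$ with owner $a$ such that $(\rho,\rho')$ is admissible.*

(c) *There are $\tilde O(n^2)$ pairs $(\rho,v)$ in which $\rho$ is forward and $v$ is the last vertex of a vertex rail $\rho'$ with $(\rho',\rho)$ admissible.*

*In $\tilde O(n^3)$ time we can list the admissible pairs and assign at most one link to each, so that pairs of rails of $K$ receive the corresponding parts of $\partial K$.*

*Proof.* In (a), $\rho$ must be a vertex rail. One of its vertices is at distance at least $|\rho|/2$ from $a$ and forms a seed with the shorter rail. Apply Lemma 8(a).

In (b), if $\rho$ is a vertex rail, apply Lemma 8(c) with one of its vertices and its direction. If it is an edge rail, group the rails $\rho'$ by the positive integer $x(a)-x(b_{\rho'})$, within factors $3/2$. For two rails in one group, each core passes on or below the other's contact with the ceiling. They therefore coincide.

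In (c), $v$ precedes $\rho$, with the other vertex of $\rho'$ as witness. Apply Lemma 9.

For the computation, test every rail against every vertex to find the seeds. For each seed that has a corridor, run the sweep on the ceiling and its mirror version on the floor. This takes $\tilde O(n^3)$ time.

There are $O(n^3)$ pairs involving an edge rail. Every other admissible pair consists of the rail of a seed $(\rho,u)$ and one of the $O(n)$ vertex rails incident to $u$. Each test takes $\tilde O(1)$ time. We obtain the link by querying the sweep of this seed, using the mirror sweep if $\rho$ comes second. For a pair with an edge rail, we use that rail in the seed. If both are edge rails, we use the first rail and the final vertex of the second. ∎

Let $N^+(\rho)$ be the set of forward or edge rails $\rho'$ with $(\rho,\rho')$ admissible, and let $N^-(\rho)$ be its mirror version. Both have size $\tilde O(n)$.

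## 5 Computing a largest convex polygon of types A, B and C

**Lemma 12.** *If $K$ has type A, B or C, we can find a largest convex polygon in $\tilde O(n^3)$ time.*

*Proof.* **Type A.** For each seed with a corridor, take the final states $f$ and $g$ of the sweeps of its ceiling and floor. The set $\{g\le y\le f\}$ is convex, lies in $P$, and can be computed in $\tilde O(n)$ time. The shortest rail $\ell$ forms a seed with a vertex of the antiparallel rail. For this seed, Lemmas 3 and 4(e) give $\int(f-g)\ge\operatorname{area}(K)$.

For types B and C we enumerate triples $(\ell,s,t)$. We look up their three links and check that, on each rail, the incoming link ends no later than the outgoing link starts. If so, the links and three segments of chords form a closed convex curve in $P$. Its area takes $\tilde O(1)$ time to compute. It therefore suffices to list $\tilde O(n^3)$ triples that include the triple of $K$.

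**Type B.** By mirror symmetry, assume that $s$ is forward or an edge rail. If $\ell$ is an edge rail, choose $\ell$, then $s\in N^+(\ell)$, and then $t\in N^+(s)\cup N^-(\ell)$. Otherwise all three are vertex rails, and there are two cases.

- The rail $t$ is forward. Choose $(t,a_s)$ in $\tilde O(n^2)$ ways by Lemma 11(c). Then choose $\ell$ in $\tilde O(n)$ ways by Lemma 11(a). Finally, choose $s$ from $(\ell,a_s)$ in $\tilde O(1)$ ways by Lemma 11(b).
- The rail $t$ is backward. This case is its own mirror image, so assume that $\ell$ is forward. Choose $(s,a_\ell)$ in $\tilde O(n^2)$ ways, then $\ell$ in $\tilde O(1)$ ways by Lemma 11(a), and then $t\in N^-(\ell)$.

**Type C.** By symmetry, assume $|s|\le|a_sa_t|$. Then $(s,a_t)$ is a seed. It leaves $\tilde O(1)$ choices for $t$ by Lemma 11(b). There are $\tilde O(n)$ choices for $\ell$, counting the edge rails and those in Lemma 11(a). ∎

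## 6 Computing a largest convex polygon of type D

### 6.1 Balanced pairs

Consider an admissible pair $(s,t)$ with $s$ backward, $t$ forward, and $|a_sa_t|<\min\{|s|,|t|\}$. Suppose it has a link, with corners $q_0,\dots,q_k$. We call the pair *balanced* if:

- the link starts at or after the end of the core of $s$, and ends at or before the start of the core of $t$;
- the convex polygon $R=a_sq_0\cdots q_ka_t$ is empty;
- each side $q_{i-1}q_i$ contains exactly one vertex, its midpoint $v_i$.

If $K$ has type D, its pair $(s,t)$ is balanced.

All balanced pairs and their links can be listed in $\tilde O(n^3)$ time. The first two conditions take $\tilde O(1)$ time, since the convex hull of the link already lies in $P$. We then list the sides until one fails the third condition. Every pivot found follows $s$, with witness $a_t$. Each $s$ has $\tilde O(n)$ choices of $t$, so Lemma 9 bounds the total work.

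*Splitting* a balanced pair at $j$ gives a *head* $b_sq_0\cdots q_{j-1}v_j$ and a *tail* $v_jq_j\cdots q_kb_t$. Their *patterns* are $(s;v_1,\dots,v_j)$ and $(t;v_k,\dots,v_j)$. If $k=0$, we split at $v_0=b_s$. The head is then a point carrying the direction of $s$, and the tail has pattern $(t;b_s)$.

### 6.2 Splitting with few patterns

We slide a link parallel to $s$ until its structure first changes. The line at which this happens identifies the head. We show that the same line is reached by sliding the tail parallel to $t$, so it identifies the tail as well.

**Lemma 13.** *In $\tilde O(n^3)$ time we can split every balanced pair so that only $\tilde O(n^2)$ distinct patterns occur.*

*Proof.* Heads with $k=0$ have $O(n^2)$ patterns. In a tail pattern $(t;v_k)$, the vertex precedes $t$, so there are $\tilde O(n^2)$ such patterns. Now assume $k\ge1$.

**Choosing the split.** Use affine coordinates in which $s$ points up the $y$-axis and $t$ points horizontally to the right. Side $i$ has a vector $(\beta_i,\alpha_i)$ with positive entries. Put $\varepsilon_i=(-1)^{k-i}$ and move each $q_i$ to $q_i+(0,\varepsilon_i\tau)$. Side $i$ rotates about $v_i$ and has slope
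$$m_i(\tau)=\frac{\alpha_i+2\varepsilon_i\tau}{\beta_i}.$$

Stop at the first $\tau>0$ at which a side contains a second vertex or two consecutive sides become collinear. Such a time exists. For $k=1$ the corner $q_0$ descends towards $b_s$, and for $k\ge2$ the last two slopes approach each other.

The time $\tau$ can be found in $\tilde O(k)$ time. For each half-side, we binary search in the angular order of the vertices around its pivot, using range counting on the swept triangle.

Let $i$ be the smallest index of a side involved in an event at time $\tau$, and let $\lambda$ be its line. Put $j=i+1$ if sides $i$ and $i+1$ are collinear, and $j=i$ otherwise. We split the original link at $j$.

The moved chain is concave, and all its slopes are at least $m_k(\tau)>0$. Let $R^*$ be the region over $[0,x(q_k)]$ between this chain and the segment $a_sa_t$. It is convex and empty, and it contains $b_s$.

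There is a vertex rail $r$ on $\lambda$ whose core lies in the moved sides $i$ and $j$. If $j=i$, join $v_i$ to the nearest other vertex on the side and make that vertex the owner. If $j=i+1$, use $v_i$ and $v_j$. The merged side is twice as long as $v_iv_j$, so one of them can be the owner.

The core of $r$ need not lie in $P$, because the motion ignores edges. This is harmless: Lemmas 8–10 and their proofs use only the positions of vertices, and so apply to such rails as well. With $u=a_t$, the emptiness of $R$ and $R^*$ shows that $r$ is a guide of $s$.

**Counting heads.** The rail $r$ and the bit $j-i$ determine $v_i$ and $v_j$. Take two balanced pairs with the same $s$, $r$ and bit, and compare their moved chains up to $v_i$. Both end along $\lambda$.

An earlier pivot of either chain lies above $a_sv_i$. It cannot lie below the other chain, since it would then be interior to that chain's region $R^*$. Hence the chains dominate each other, and they coincide by Lemma 3. By the choice of $i$, they have no merged sides before $v_i$, so their pivots agree. Lemma 10 now bounds the number of head patterns by $\tilde O(n^2)$.

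**Counting tails.** We may assume $j<k$. Follow the moved chain up to $v_k$, and close it through the original $q_k$, then $a_t$, then $a_s$. This gives an empty convex polygon with the cores of $r$ and $t$ on its boundary. So $r$ is a guide of $t$ in the mirror sense, with $u=a_s$. It remains to show that $t$, $\lambda$ and $v_j$ determine the tail pattern.

Start again from the original link, and move each $q_h$ horizontally to $q_h-(\varepsilon_h\sigma,0)$. Side $h$ rotates about $v_h$ in the same sense as before, with slope $\alpha_h/(\beta_h-2\varepsilon_h\sigma)$. This slope equals $m_h(\tau)$ exactly when
$$\sigma=\tau/m_h(\tau).$$

Take $\sigma=\tau/m_j(\tau)$, so that side $j$ lies on $\lambda$. In the vertical motion only descending corners can flatten, and no two of them are consecutive. Hence $m_h(\tau)<m_j(\tau)$ for all $h>j$. Each of these later sides has therefore rotated strictly less than in the vertical motion.

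It follows that the new chain from $v_j$ to the line of $t$ is strictly convex. For $j\le h<k$, consider the triangle formed by $v_h$, $v_{h+1}$ and the new corner between them. If $\varepsilon_h=1$, it lies in the corresponding triangle of $R^*$. If $\varepsilon_h=-1$, it lies in the corresponding triangle of $R$. The triangle formed by $v_k$ and the old and new positions of $q_k$ lies in $R^*$.

Thus every interior point of the convex hull of the new chain and $a_t$ is interior to $R$ or to $R^*$. This hull is therefore empty. The argument for heads now applies in the mirror frame of $t$: two such chains with the same $t$, $\lambda$ and $v_j$ coincide, and so do their pivots. Lemma 10 bounds the number of tail patterns by $\tilde O(n^2)$. ∎

### 6.3 Matching heads and tails

**Lemma 14.** *If $K$ has type D, we can find a largest convex polygon in $\tilde O(n^3)$ time.*

*Proof.* Group the heads and tails by pattern, using a trie. For each pattern, keep the interval spanned by the directions that occur at its split vertex.

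A head is determined by its pattern and this direction, because its corners slide parallel to $s$. In the frame of $s$, a head with an intermediate direction is a pointwise convex combination of two heads that occur. It is therefore convex. It also lies between two paths in $P$ with common endpoints, and hence in $P$. Its value is affine in the sliding parameter, and so is a linear-fractional function of the slope at the split vertex. The same holds for tails.

For each rail $\ell$, take every head pattern whose rail $s$ is at least as long as $\ell$ and for which the link of $(\ell,s)$ exists and ends no later than $b_s$. Prepend that link and the segment along $s$. Extend the tail patterns to $\ell$ symmetrically. By Lemma 11(a), each pattern is used for $\tilde O(n)$ rails $\ell$. By Lemma 13, there are $\tilde O(n^3)$ extended patterns in total.

Suppose an extended head and an extended tail have the same $\ell$, the same split vertex, and the same direction there. Suppose also that the tail ends on $\ell$ no later than the head starts. Together with a segment of the chord of $\ell$, they form a closed curve in $P$ that turns only clockwise. Its total turn is a sum of four angles less than $\pi$, so it equals $2\pi$ and the curve is convex. If values are measured from an origin on $\ell$, its area is the sum of the two values. The polygon $K$ is one of these curves.

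To find the best curve, fix $\ell$ and the split vertex. Sort the extended patterns by their endpoints along $\ell$, with tails first in a tie, and build a balanced tree on this order. At each node, compute the upper envelope of the tails in the left half and that of the heads in the right half, as functions of the direction. Maximize their sum by one scan. Every allowed combination is considered at exactly one node. The time is near-linear in the number of extended patterns, and hence $\tilde O(n^3)$ in total. ∎

We run the procedures of Lemmas 12 and 14 and return the largest polygon found. Its sides are recovered from the stored patterns and Lemma 6. This proves Theorem 1.

## 7 Discussion

We have shown that potato peeling in a simple polygon with polynomially bounded integer coordinates takes near-cubic time. Up to logarithmic factors, this matches the bound that Choi et al. [8] obtained for rectangles.

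Our algorithm is not strongly polynomial. The coordinate bound limits both the number of scales in the counting lemmas and the length of the compressed path. The algorithm also uses the absence of holes, to make corridors unique and to certify containment. We leave open whether near-cubic time is possible for arbitrary real coordinates or for polygons with holes, and whether the exponent can be reduced below three.
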